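# Optimal maximal projection tests of uniformity on the high-dimensional hypersphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which index of a projection should be maximized in order to test uniformity on $\mathcal S^{d-1}$ when $d$ grows with the sample size $n$. We construct an explicit index that does not depend on the alternative. Under all rotationally symmetric alternatives satisfying a moment bound, its maximum over directions equals the invariant log-likelihood ratio up to $o_P(d)$, and the resulting test is Bahadur optimal among all tests. For $n/d\to\alpha$ we compute the exact slope, and we show that the maximal moment statistics of order at least three have slope zero. A second maximal projection test attains the Neyman–Pearson error exponent at every exponential level, simultaneously for all log-Lipschitz alternatives with a given number of unknown axes. These results are high-dimensional counterparts of the optimality theorems of Bahadur and Hoeffding.

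## 1 Introduction

Let $U_1,\dots,U_n$ be iid. random vectors on $\mathcal S^{d-1}=\{x\in\mathbb R^d:\|x\|=1\}$. We want to test
$$H_0:\ \mathbb P^{U_1}=\mathcal U(\mathcal S^{d-1}),$$
where $\mathcal U$ denotes the uniform law. Borodavka and Ebner [7] proposed the statistics
$$T_{n,\beta}=n\max_{b\in\mathcal S^{d-1}}\Big(\frac1n\sum_{j=1}^n(b^\top U_j)^\beta-\psi_d(\beta)\Big)^2,\qquad\psi_d(\beta)=E_0(b^\top U_1)^\beta,$$
and computed their local Bahadur efficiencies for fixed $d$. They left open the construction of optimal tests, the treatment of general rotationally symmetric alternatives, and the high-dimensional case.

For fixed $d$, optimality on the scale of large deviations is classical. Likelihood ratio tests attain the best possible slope [1], and tests based on the relative entropy of the empirical law are optimal without knowledge of the alternative [16, 27]. These arguments need the number of directions, or of cells, to be negligible on the exponential scale. They break down if $d$ is comparable to $n$: even under $H_0$ some projections then look markedly non-Gaussian [6, 12]. High-dimensional optimality results concern particular families, such as the von Mises–Fisher model for the Rayleigh test [9]. See [10, 19] for other tests in this regime. For a Gaussian tensor with a spike of known order, maximum likelihood attains the detection threshold [18]. We are not aware of a test that was known to be optimal for an unknown axis and an unknown profile.

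Throughout, $d\to\infty$ and, for some fixed $\eta\in(0,1)$,
$$\eta d\le n\le d^{2-\eta}.\tag{1.1}$$
Let $Y$ be the $n\times d$ matrix with rows $\sqrt d\,U_j^\top$, so that $Yb$ is the standardized projected sample. For $a,y\in\mathbb R^n$, let $\Delta(a,y)$ be the minimum of $\|a-y'\|$ over all permutations $y'$ of $y$. This is the distance between the sorted vectors. With $Z\sim\mathrm N_n(0,I_n)$, put
$$p_r(a)=P(\Delta(a,Z)\le r),\qquad h(q)=\tfrac12\big(q+\log(1-q)\big).$$
Our index and test statistic are
$$J(a)=\max_{0\le q\le1-1/\log d}\Big\{d\,h(q)-\log p_{\sqrt{d(1-q)}}(a)\Big\},\qquad M_n=\max_{b\in\mathcal S^{d-1}}J(Yb).\tag{1.2}$$
The statistic $M_n$ is nonnegative and rotation invariant, and large values are significant.

The term $-\log p_r(a)$ measures how rarely a normal sample comes within Wasserstein distance $r/\sqrt n$ of the observed projection. It is a regularized version of the entropy index of projection pursuit [17]. The term $d\,h(q)$ is the exponent of $P(\chi_d^2\le d(1-q))$, and it pays for the search over directions. We show that this payment suffices under $H_0$ and that nothing is wasted under the alternative.

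Several ingredients come from earlier work. Montanari and Zhou [21] bounded the projections of a Gaussian cloud by a combination of Wasserstein distance and relative entropy, up to unspecified constants. Our null bound uses Gordon's inequality [14] with an exponential tilt, an idea of Stojnic [25]. The comparison with the likelihood ratio is a bound of Thouless–Anderson–Palmer type, compare [5]. Sampling many replicas with equal overlaps, and the resulting concentration, are due to Subag [26]; see also [23] for this use of Ramsey's theorem. The slope in Section 4 has the replica symmetric form known for generalized linear models [4], and we prove its lower bound by interpolation as is done there. What is new is the index (1.2) and the optimality of a single test against all of these alternatives.

Section 2 treats the null hypothesis. Section 3 establishes Bahadur optimality, and Section 4 gives exact slopes and examples. Section 5 deals with several axes and with type II error exponents, and Section 6 concludes. Known facts, technical lemmas and the proofs of the main results are collected in Appendices A, B and C.

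## 2 Behaviour of $M_n$ under the null hypothesis

We write $P_0$ and $E_0$ for probability and expectation under $H_0$.

**Theorem 2.1.** *For every $C>0$ and all sufficiently large $d$,*
$$P_0(M_n\ge t)\le\exp\big(-t+d^{1-\eta/4}\big),\qquad0\le t\le Cd.$$

Thus, on the exponential scale, $e^{-M_n}$ is a valid $p$-value without any further correction for the maximization. For instance, rejecting when $M_n>d/\log d$ gives a test whose level tends to zero.

## 3 Bahadur optimality

Let $\gamma$ be the standard normal law, and let $\sigma_d$ be the null law of $\sqrt d\,b^\top U_1$. Fix $s>1$ and $c_0>0$. Let $\mathcal F_n$ be the class of measurable functions $f\ge0$ on $\mathbb R$ with
$$\int f\,d\sigma_d=1,\qquad\int f^s\,d\gamma\le e^{c_0d/n}.\tag{3.1}$$
We consider the alternatives with density $f(\sqrt d\,\theta^\top u)$ with respect to the uniform law, where both $f\in\mathcal F_n$ and the axis $\theta$ are unknown. No smoothness or monotonicity is assumed. If $n/d$ is bounded, then (3.1) covers all uniformly bounded rotationally symmetric densities. If $n/d\to\infty$, it covers local alternatives whose total information is of order $d$.

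Put
$$F_\theta=\prod_{j=1}^nf(\sqrt d\,\theta^\top U_j),\qquad L_n=\int F_\theta\,d\theta,\qquad dP_f=L_n\,dP_0,$$
where $d\theta$ is the uniform probability measure. An invariant statistic has the same law for every axis, namely its law under $P_f$. Hence $L_n$ is the most powerful invariant statistic for a statistician who knows $f$. For a statistic $T_n$, let $\pi(T_n)$ be its $p$-value, that is, $P_0(T_n\ge t)$ evaluated at $t=T_n$.

**Theorem 3.1.** *Assume (1.1), and let $f=f_n\in\mathcal F_n$ be any sequence. Under $P_f$,*
$$M_n=\log L_n+o_P(d),\qquad-\log\pi(M_n)=\log L_n+o_P(d).$$
*Moreover, every sequence of statistics $T_n$, which may depend on $f_n$, satisfies*
$$-\log\pi(T_n)\le-\log\pi(M_n)+o_P(d).$$

Since the sequence $f_n$ is arbitrary, the statement is uniform over $\mathcal F_n$. On this scale, nothing is lost by not knowing the profile, or by using only the best single projection.

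## 4 Exact slopes

In this section $n/d\to\alpha\in(0,\infty)$. We fix $f\ge0$ with $\int f\,d\gamma=1$ and $\int f^sd\gamma<\infty$ for some $s>1$, and the alternative has profile $f/\int f\,d\sigma_d$. With $N\sim\gamma$, define
$$f_q(y)=Ef(\sqrt q\,y+\sqrt{1-q}\,N),\qquad K(q)=\int f_q\log f_q\,d\gamma,$$
$$\mathcal I(\alpha,f)=\sup_{0\le q<1}\{\alpha K(q)+h(q)\}.$$

**Theorem 4.1.** *Under $P_f$ we have $M_n/d\to\mathcal I(\alpha,f)$ in probability. The exact Bahadur slope of $M_n$, that is, the limit in probability of $-\frac2n\log\pi(M_n)$, equals $2\mathcal I(\alpha,f)/\alpha$. No statistic has a larger slope.*

In particular, the test $M_n>d/\log d$ is consistent, with exponentially small $p$-values, whenever
$$\alpha>\alpha^*(f)=\inf_{0<q<1}\frac{-h(q)}{K(q)}.$$
This threshold is finite for every nonconstant $f$. For $\alpha\le\alpha^*(f)$, no test has exponentially small $p$-values.

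**Example 4.2.** The von Mises–Fisher law with concentration $\mu\sqrt d$ has $f(x)=e^{\mu x-\mu^2/2}$ and $K(q)=q\mu^2/2$. The optimal slope is $\mu^2-\alpha^{-1}\log(1+\alpha\mu^2)$. The second term is the price of not knowing the axis.

**Example 4.3.** The Watson law with concentration $dv/(2+2v)$, $v>-1$, has $f\,d\gamma=\mathrm N(0,1+v)$ and $K(q)=\frac12(qv-\log(1+qv))$. The derivative of $\alpha K+h$ has the sign of $\alpha v^2(1-q)-(1+qv)$. Hence $\alpha^*=v^{-2}$, the familiar threshold for a spiked covariance matrix.

The choice of the index matters, as the next result shows.

**Proposition 4.4.** *For every $\beta\ge3$ and every $f$ as above, the exact Bahadur slope of $T_{n,\beta}$ is zero.*

## 5 Several axes and Hoeffding optimality

Let again $n/d\to\alpha$, and fix $m\in\mathbb N$. Let $\mathcal V$ be the set of $d\times m$ matrices with orthonormal columns. We now consider densities proportional to $\exp g(\sqrt d\,\Theta^\top u)$, where $\Theta\in\mathcal V$ is unknown and $g:\mathbb R^m\to\mathbb R$ is a fixed but unknown Lipschitz function. Mixtures of $m$ von Mises–Fisher laws with fixed mutual angles and concentrations of order $\sqrt d$ are examples. Define $F_\Theta$, $L_n$ and $P_g$ as in Section 3, with $\Theta$ uniform on $\mathcal V$.

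Extend $\Delta$ to $n\times m$ matrices by minimizing the Frobenius distance over row permutations. We replace $J$ by an index that is calibrated by the null law itself:
$$J^*(a)=-\log P_0\Big(\min_{B\in\mathcal V}\Delta(a,YB)\le\frac{\sqrt d}{\log d}\Big),\qquad M_n^*=\sup_{B\in\mathcal V}J^*(YB).$$

**Theorem 5.1.** *Let $\lambda,\varepsilon>0$.*

*i) $P_0(M_n^*>\lambda d)\le e^{-\lambda d+o(d)}$.*

*ii) For every Lipschitz function $g$ and every sequence of tests $\varphi_n$ with $E_0\varphi_n\le e^{-(\lambda+\varepsilon)d}$,*
$$P_g(M_n^*\le\lambda d)\le e^{o(d)}\,E_g(1-\varphi_n).$$

The competitor $\varphi_n$ may be the Neyman–Pearson test for the given $g$. So one maximal projection test attains the whole optimal trade-off between the two error exponents, for all $g$ at once.

## 6 Conclusion and outlook

When the dimension is comparable to the sample size, maximal projection tests are optimal on the scale of large deviations, provided that the moment index is replaced by $J$ or $J^*$.

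Our statements have accuracy $o(d)$, so they say nothing about the power under contiguous alternatives. We also make no claim about efficient computation, for which there is evidence of hardness against alternatives that match many normal moments [13]. It would be interesting to have an explicit formula like (1.2) for $m\ge2$, and to know whether $M_n$ itself has the property in Theorem 5.1 ii).

## Appendix A. Some known facts

Below, $G$ is an $n\times d$ matrix with iid. standard normal entries, and $\chi_d$ is the norm of a standard normal vector in $\mathbb R^d$. The variables $G,Z,N,\chi_d$ are independent. The symbols $c,C$ denote positive constants that do not depend on $n$ and $d$. We use Gaussian concentration [8] without further comment.

**(A1) Gordon's inequality [14].** For compact $A\subset\mathbb R^n$ and $t\in\mathbb R$,
$$P\big(\min_{b\in\mathcal S^{d-1}}\operatorname{dist}(Gb,A)+N\le t\big)\le P\big(\operatorname{dist}(Z,A)\le\chi_d+t\big).$$
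This is the min–max comparison of $w^\top(Gb-y)+N$ with $w^\top(Z-y)+b^\top Z'$, where $Z'\sim\mathrm N_d(0,I_d)$. The minimum is over $(b,y)\in\mathcal S^{d-1}\times A$, and the maximum is over $w\in\mathcal S^{n-1}$. The covariances differ by $(1-b^\top b')(1-w^\top w')\ge0$.

**(A2) Brascamp–Lieb inequality [3].** Let $\xi_1,\dots,\xi_k$ be iid. centred normal variables minus their average, and let $k'=k/(k-1)$. For $g_i\ge0$,
$$E\prod_ig_i(\xi_i)\le\prod_i\big(Eg_i(\xi_i)^{k'}\big)^{1/k'}.$$
This is the geometric form of the inequality for the vertices of a regular simplex.

**(A3) The uniform law [11, 20].** For fixed $k$, the density of $k$ coordinates of $\sqrt d\,U_1$ under $H_0$ is at most $1+C/d$ times the standard normal density. The explicit density also gives $\frac{d\sigma_d}{d\gamma}(x)\ge1-C(1+x^4)/d$. The off-diagonal entries of the Gram matrix $Q$ of $k$ independent uniform vectors have density $d^{O(1)}(\det Q)^{(d-k-1)/2}$. Finally, $P_0(b^\top U_1\ge t)\le(1-t^2)^{(d-1)/2}$ for $0\le t\le1$.

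**(A4) Ramsey's theorem.** Every colouring of the pairs of $\nu^{\nu k}$ points with $\nu\ge2$ colours contains $k$ points whose pairs all have the same colour. By the union bound, for any symmetric measurable colouring, $k$ iid. points are monochromatic with probability at least $\nu^{-\nu k^2}$.

**(A5) Entropy identities [2, 15, 22].** The function $K$ is continuous, nondecreasing and convex on $[0,1]$. Indeed, with $q=e^{-2t}$, de Bruijn's identity shows that $2K'(q)$ is $e^{2t}$ times the relative Fisher information of $f_q$, and this product is nonincreasing in $t$.

If a bounded random vector $\theta$ is observed through $\sqrt t\,\theta+Z'$ and has posterior covariance matrix $\Sigma$, then the mutual information has derivative $\frac12E\operatorname{tr}\Sigma$ in $t$. Moreover, $\frac d{dt}E\operatorname{tr}\Sigma=-E\|\Sigma\|_F^2$.

## Appendix B. Technical lemmas

Under $H_0$ we may write $G=DY$, where $D$ is diagonal, independent of $Y$, and has iid. entries $\chi_d/\sqrt d$. Since $E(\chi_d-\sqrt d)^2\le2$, Markov's inequality gives
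$$P\big(\|(D-I)a\|\le2\|a\|/\sqrt d\big)\ge\tfrac12,\qquad a\in\mathbb R^n.\tag{B.1}$$
Apply this to $a=Yb$, with $b$ a top singular vector of $Y$. For $d\ge16$ we obtain
$$P_0\big(\|Y\|_{op}>2(\sqrt n+\sqrt d+u)\big)\le2P\big(\|G\|_{op}>\sqrt n+\sqrt d+u\big)\le2e^{-u^2/2}.\tag{B.2}$$

**Lemma B.1.** *For fixed $m$ and $0<\varepsilon<1/2$, the ball of radius $u$ in $\mathbb R^{n\times m}$ has an $\varepsilon u$-net for $\Delta$ with at most $(n+1)^{(C\varepsilon^{-1}\log(n/\varepsilon))^m}$ elements.*

*Proof.* Replace the entries of modulus less than $\varepsilon u/(2\sqrt{nm})$ by zero. Round all other entries towards zero, to a value $\pm u(1-\varepsilon/2)^i$. The total error is at most $\varepsilon u$. Up to permutations, the result is determined by the multiplicities of the possible rows. ∎

Put
$$H(r)=d\,h(1-r^2/d)=\frac{d-r^2}2+\frac d2\log\frac{r^2}d.$$

**Lemma B.2.** *For all $a\in\mathbb R^n$, $r\ge1$ and $\varepsilon\ge0$,*
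$$P\big(\min_b\Delta(a,Gb)\le\varepsilon\big)\le3(d+2)\,e^{-H(r)}\,p_{r+\varepsilon}(a).$$

*Proof.* The sorted version of $Z$ has a log-concave density, and the set $\{(z,t):\|z-a^{\rm sorted}\|\le t\}$ is convex. By Prékopa's theorem [24], $t\mapsto p_t(a)$ is log-concave. It is also nondecreasing, so there is $c\ge0$ with $p_t(a)\le p_{r+\varepsilon}(a)e^{c(t-r-\varepsilon)}$ for all $t$.

Apply (A1) to the set of permutations of $a$, with $t=\varepsilon-c$. This gives
$$P\big(\min_b\Delta(a,Gb)\le\varepsilon\big)\,P(N\le-c)\le p_{r+\varepsilon}(a)\,e^{-c^2-cr}\,Ee^{c\chi_d}.$$
We have $P(N\le-c)\ge e^{-c^2/2}/(3(1+c))$. From $\chi_d\le\frac{\chi_d^2}{2(c+r)}+\frac{c+r}2$ we get $Ee^{c\chi_d}\le e^{c(c+r)/2}(1+c/r)^{d/2}$. Put $x=r(r+c)\ge1+c$. The probability in question is then at most
$$3p_{r+\varepsilon}(a)\,x^{d/2+1}e^{-x/2}\,r^{-d}e^{r^2/2}.$$
Finally, $x^{d/2+1}e^{-x/2}$ is largest at $x=d+2$, where it is at most $(d+2)d^{d/2}e^{-d/2}$. ∎

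We turn to the alternatives $f\in\mathcal F_n$. By Jensen's inequality, (3.1) and (A3),
$$E_0L_n^s\le E_0F_\theta^s\le e^{c_0d+o(d)},\qquad\int f\,d\gamma\le1+C/d.\tag{B.3}$$

Fix $k\ge2$. Given the data, draw $\theta_1,\dots,\theta_k$ independently from the posterior $F_\theta\,d\theta/L_n$. Let $\mathbb Q$ be the joint law of the data, distributed as $P_f$, and these draws. It has density $L_n^{1-k}\prod_iF_{\theta_i}$ with respect to $P_0\otimes d\theta_1\cdots d\theta_k$. Each pair $(\theta_i,Y)$ is distributed as the true axis together with the data.

Put $\delta=d^{-1+\eta/3}$. By (1.1), $n\delta=o(d)$ and $\delta\sqrt n\to0$. Split $[-1,1]$ into $\lceil2/\delta\rceil$ equal intervals, and let $\Omega$ be the set of those right endpoints that are at least $-1/(2k-1)$. For $\omega\in\Omega$ put
$$\mathcal R_\omega=\{|\theta_i^\top\theta_l-\omega|\le\delta\ \text{ for all }i\ne l\},\qquad q=\omega+\frac{1-\omega}k\ge\frac1{2k}.$$
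The average inner product of $2k$ unit vectors is at least $-1/(2k-1)$. Hence (A4), applied to $2k$ posterior draws, yields
$$\mathbb Q\Big(\bigcup_\omega\mathcal R_\omega\,\Big|\,Y\Big)\ge e^{-o(d)}\tag{B.4}$$
with a deterministic $o(d)$. On $\mathcal R_\omega$, the average $\bar\theta$ of the $\theta_i$ satisfies $\|\bar\theta\|^2=q+O(\delta)$. We put $b=\bar\theta/\|\bar\theta\|$.

**Lemma B.3.** *For every $\varepsilon>0$ there are $k$, $\zeta>0$ and deterministic continuous functions $\ell_\omega$ with $\int e^{\ell_\omega}d\gamma=1$ such that, for large $d$, the following holds outside an event of $\mathbb Q$-probability at most $e^{-d/2}$. If $L_n\ge1$ and $\mathcal R_\omega$ occurs, then $\omega\le1-\zeta$ and*
$$\log L_n\le\sum_{j=1}^n\ell_\omega(y_j)+d\,h(q)+(\varepsilon+2\tau)d$$
*for all $\tau\in[0,1]$ and all $y$ with $\|y-Yb\|\le(1+\tau)\sqrt{d(1-q)}$.*

*Proof.* Let $k$ be so large that $k'=k/(k-1)<s$. We will increase it at the end.

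*Step 1: large overlaps.* Put $A=(c_0+2)/(s-1)$ and $\zeta=e^{-2A-4}/4$. By (B.3), $\mathbb Q(\max_iF_{\theta_i}>e^{Ad})\le e^{-d}$ for large $d$. On the complement of this event, and if $L_n\ge1$, the density of $\mathbb Q$ is at most $e^{(k-1)Ad}F_{\theta_1}$. By (A3), the union of the $\mathcal R_\omega$ with $\omega>1-\zeta$ has uniform measure at most $(4\zeta)^{(k-1)(d-1)/2}$. So it contributes at most $e^{-d}$. From now on $\omega\le1-\zeta$, and all estimates are uniform in $\omega$.

*Step 2: Gaussian comparison.* Let $Q_\omega$ be the $k\times k$ matrix with diagonal entries $1$ and off-diagonal entries $\omega$. Its eigenvalues $kq$ and $1-\omega=k'(1-q)$ are bounded away from zero. Hence on $\mathcal R_\omega$ the Gram matrix $Q$ of the $\theta_i$ satisfies $\varkappa^{-1}Q_\omega\preceq Q\preceq\varkappa Q_\omega$ with $\varkappa=1+C\delta$. Since $\det Q_\omega\le ek(1-q)^{k-1}$, (A3) gives
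$$\int_{\mathcal R_\omega}d\theta_1\cdots d\theta_k\le(ek)^{d/2}(1-q)^{(k-1)d/2}e^{o(d)}.\tag{B.5}$$

Fix $(\theta_i)\in\mathcal R_\omega$. Again by (A3), the null density of $V_j=(\sqrt{d/\varkappa}\;\theta_i^\top U_j)_{i\le k}$ is at most $1+O(\delta)$ times that of $\mathrm N_k(0,Q_\omega)$. Write $V_{ji}=\sqrt q\,a_j+\xi_{ji}$ with $\sum_i\xi_{ji}=0$. Then $a=Y\bar\theta/\sqrt{\varkappa q}$, and $\|Yb\|\le\sqrt{nd}$ implies
$$\|a-Yb\|\le C\delta\sqrt{nd}=o(\sqrt d).\tag{B.6}$$
Under $\mathrm N_k(0,Q_\omega)$, the vector $(\xi_{ji})_i$ is independent of $a_j$ and is as in (A2), with variances $1-q$.

*Step 3: the conditional moment.* Put $\tilde f(x)=f(\sqrt\varkappa\,x)$ and
$$\ell(y)=\log E\tilde f(\sqrt q\,y+\sqrt{1-q}\,N)^{k'}.$$
This function is finite and continuous. For $x,y\in\mathbb R$, define $t$ by $k't(1-q)=\sqrt q\,(y-x)$. Since $\sum_i\xi_i=0$, we may apply (A2) to $g_i(\xi)=\tilde f(\sqrt q\,x+\xi)e^{t\xi}$. Completing the square and minimizing over $y$ gives
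$$E\prod_{i=1}^k\tilde f(\sqrt q\,x+\xi_i)\le e^{(k-1)\rho(x)},\qquad\rho(x)=\inf_y\Big\{\ell(y)+\frac{q(y-x)^2}{2(1-q)}\Big\}.$$

Let $\Lambda=\frac d2\log(1-q)+\sum_j\rho(a_j)$. We combine the last inequality with Step 2, using $0\cdot\infty=0$ and $n\delta=o(d)$:
$$E_{\mathbb Q}\big[1_{\mathcal R_\omega}(L_ne^{-\Lambda})^{k-1}\big]\le\int_{\mathcal R_\omega}E_0\Big[e^{-(k-1)\Lambda}\prod_iF_{\theta_i}\Big]\,d\theta_1\cdots d\theta_k\le(ek)^{d/2}e^{o(d)}.$$
By Markov's inequality, on $\mathcal R_\omega$ and outside an event of probability $e^{-d}$,
$$\log L_n\le\Lambda+\frac{1+\log(ek)}{k-1}\,d.$$
There are only $O(d)$ values of $\omega$, so this holds for all of them simultaneously outside an event of probability $O(de^{-d})$.

*Step 4: normalization.* The density of $\mathrm N(0,\varkappa)$ relative to $\gamma$ is $1+O(\delta)$ in every fixed $L^t(\gamma)$ with $t<\infty$. Hölder's inequality therefore gives
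$$\int e^\ell d\gamma=\int\tilde f^{k'}d\gamma\le\int f^{k'}d\gamma+O(\delta).$$
Interpolating between the exponents $1$ and $s$, by means of (B.3) and (3.1), we get
$$n\log\int e^\ell d\gamma\le\frac{c_0d}{(k-1)(s-1)}+o(d).$$
Put $\ell_\omega=\ell-\log\int e^\ell d\gamma$. For $y$ as in the statement, (B.6) shows that
$$\Lambda\le\sum_j\ell(y_j)+\frac d2\log(1-q)+\frac{qd}2(1+\tau)^2+o(d).$$
The assertion follows if $k$ is large enough. ∎

**Lemma B.4.** *In the setting of Section 5 there is a constant $C_1$ with the following property. For all $\tau,C>0$ there are functions $\Gamma=\Gamma_n$ on $\mathbb R^{n\times m}$ with $|\Gamma(a)-\Gamma(a')|\le C_1\sqrt d\,\Delta(a,a')$ such that, for large $d$,*
$$P_0\Big(\big|\log L_n-\max_{B\in\mathcal V}\Gamma(YB)\big|>\tau d\Big)\le e^{-Cd}.$$

*Proof.* Regard $F_\Theta$ and $L_n$ as functions of an arbitrary $n\times d$ matrix $X$. Then $\log F_\Theta$ is a $C_1\sqrt d$-Lipschitz function of $X\Theta$ in the Frobenius norm. For $B\in\mathcal V$ put
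$$\mathcal T(B)=\big\{(\Theta_1,\dots,\Theta_k)\in\mathcal V^k:\ \|(I-BB^\top)(\Theta_1,\dots,\Theta_k)\|_{op}\le4\sqrt m\big\},$$
$$\Gamma(X,B)=\frac1k\log\int_{\mathcal T(B)}\prod_iF_{\Theta_i}(X)\,d\Theta_1\cdots d\Theta_k\le\log L_n(X).$$
Let $\mathcal N$ be a $k^{-1/2}$-net of $\mathcal V$ in the Frobenius norm with $|\mathcal N|\le(C_2k)^{md}$, where $C_2$ depends only on $m$.

Colour a pair of frames by the $m$ inner products of corresponding columns, discretized with mesh $1/k$. Consider a monochromatic $k$-tuple. For each $l\le m$, the $l$-th columns, centred at their average, form a matrix whose Gram matrix has norm at most $3$. Choose $B_0\in\mathcal V$ whose range contains these $m$ averages, and $B\in\mathcal N$ closest to $B_0$. The norm in the definition of $\mathcal T(B)$ is then at most $\sqrt{3m}+2\le4\sqrt m$. Applying (A4) to the posterior, we obtain for every $X$
$$0\le\log L_n(X)-\max_{B\in\mathcal N}\Gamma(X,B)\le\frac{md\log(C_2k)}k+O(1).$$

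Define $\Gamma(a)=E[\Gamma(G,B)\mid GB=a]$. This function does not depend on $B$, is invariant under row permutations and is $C_1\sqrt d$-Lipschitz. By the Cauchy–Schwarz inequality and the definition of $\mathcal T(B)$, the function $\Gamma(G,B)$ is $4C_1\sqrt{md/k}$-Lipschitz in $G(I-BB^\top)$. Hence
$$P\Big(\max_{B\in\mathcal N}|\Gamma(G,B)-\Gamma(GB)|>\frac{\tau d}4\Big)\le2(C_2k)^{md}e^{-ck\tau^2d},$$
where $c$ does not depend on $k$. Passing from $\mathcal N$ to $\mathcal V$ changes $\max_B\Gamma(GB)$ by at most $C_1\sqrt{d/k}\,\|G\|_{op}$.

Choose $C_3$ so large that $P(\|G\|_{op}>C_3\sqrt d)\le e^{-(C+2)d}$, and then choose $k$ large. Outside an event of probability $e^{-(C+1)d}$ we have $\|G\|_{op}\le C_3\sqrt d$ and $|\log L_n(G)-\max_B\Gamma(GB)|\le\tau d/2$.

Finally, write $G=DY$. The event $\|D^{-1}-I\|_{op}\le d^{-1/4}$ is independent of $Y$ and has probability at least $1/2$. On this event, if $\|G\|_{op}\le C_3\sqrt d$, replacing $G$ by $Y$ changes both terms by $o(d)$. This proves the claim. ∎

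## Appendix C. Proofs of the main results

**Proof of Theorem 2.1.** Put $u=d^{1-\eta/3}$ and $\varepsilon=u/\sqrt d$. By (B.2), $P_0(\|Y\|_{op}>u)\le e^{-C'd}$ eventually, for every $C'$. By Lemma B.1, the ball of radius $u$ in $\mathbb R^n$ has an $\varepsilon$-net $\mathcal N$ with $\log|\mathcal N|=O(\sqrt d\log^2d)$. Let $\mathcal N_t$ consist of those $a\in\mathcal N$ for which some $r\in[\sqrt{d/\log d},\sqrt d]$ satisfies
$$p_{r-\varepsilon}(a)\le e^{H(r)-t}.$$

Suppose that $M_n\ge t$ and $\|Y\|_{op}\le u$, and let $b$ be a maximizer in (1.2). A net point $a$ within distance $\varepsilon$ of $Yb$ belongs to $\mathcal N_t$, because $p_{r-\varepsilon}(a)\le p_r(Yb)$. By (B.1), we have $\Delta(a,Gb)\le3\varepsilon$ with conditional probability at least $1/2$.

For each $a\in\mathcal N_t$, apply Lemma B.2 with $r-4\varepsilon$ and $3\varepsilon$ in place of $r$ and $\varepsilon$. Since $H'(r)\le d/r$, we have $H(r)-H(r-4\varepsilon)\le8u\sqrt{\log d}$. Therefore
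$$P_0(M_n\ge t,\ \|Y\|_{op}\le u)\le6(d+2)\,|\mathcal N|\,\exp\big(8u\sqrt{\log d}-t\big),$$
and the assertion follows. ∎

**Proof of Theorem 3.1.** If $\int e^\ell d\gamma=1$, then for all $a$ and $r$,
$$1\ge E\big[e^{\sum_j\ell(Z_j)}1\{\Delta(a,Z)\le r\}\big]\ge p_r(a)\exp\Big(\inf_{\|y-a\|\le r}\sum_j\ell(y_j)\Big).$$
Use this in Lemma B.3 with $\tau=0$. Note that $1-q\ge\zeta/2\ge1/\log d$ there, and that $M_n\ge0$. We find that the event $\{\log L_n>M_n+\varepsilon d\}\cap\bigcup_\omega\mathcal R_\omega$ has $\mathbb Q$-probability at most $e^{-d/2}$. By (B.4),
$$P_f(\log L_n>M_n+\varepsilon d)\le e^{-d/2+o(d)}.\tag{C.1}$$

Conversely, every $p$-value $\pi$ satisfies $E_0\pi^{1/d-1}\le d$, so that $P_f(\pi^{1/d-1}>d^2L_n)\le1/d$. By (B.3), $\log L_n\le Ad$ with $P_f$-probability tending to one, where $A$ is as in Lemma B.3. Hence every statistic satisfies
$$-\log\pi(T_n)\le\log L_n+o_P(d).\tag{C.2}$$

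Theorem 2.1 gives $-\log\pi(M_n)\ge\min\{M_n,(A+1)d\}-o(d)$. Together with (C.2), this shows that $M_n\le\log L_n+o_P(d)$. Together with (C.1), it shows that $-\log\pi(M_n)\ge\log L_n-o_P(d)$. All assertions follow. ∎

**Proof of Theorem 4.1.** By (A3), $\int f\,d\sigma_d=1+O(1/d)$, so the normalized profiles belong to $\mathcal F_n$ for some $c_0$. By Theorem 3.1 it suffices to show that $d^{-1}\log L_n\to\mathcal I=\mathcal I(\alpha,f)$ in probability. We prove an upper bound in probability and a lower bound in expectation. Together they imply the claim, since the positive part of $d^{-1}\log L_n$ is uniformly integrable by (B.3).

*Upper bound.* Fix $\varepsilon\in(0,1)$ and work under $\mathbb Q$, with the notation of Lemma B.3. Given $\theta_1$, the entries of $S=Y\theta_1$ are iid. with $\gamma$-density at most $(1+C/d)f$. The restriction of $Y$ to $\theta_1^\perp$ has the form $D'G'$. Here $G'$ is an $n\times(d-1)$ standard normal matrix that is independent of $S$, and $D'$ is diagonal with entries $\sqrt{d-S_j^2}/\|G_j'\|$, where $G_j'$ is the $j$-th row. By Hölder's inequality and standard tail bounds, $\|(D'-I)G'\|_{op}\le\varepsilon\sqrt d/3$ outside an event of probability $e^{-cd}$.

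On $\mathcal R_\omega$ with $\omega\le1-\zeta$ we have $b^\top\theta_1=\sqrt q+O(\delta)$. Hence, for some unit vector $w$,
$$\big\|Yb-\sqrt q\,S-\sqrt{1-q}\,D'G'w\big\|=o(\sqrt d).\tag{C.3}$$
Let
$$\mathcal A=\Big\{z\in\mathbb R^n:\sum_j\ell_\omega(\sqrt q\,S_j+\sqrt{1-q}\,z_j)\le n(K(q)+\varepsilon)\Big\}.$$
For small $v>0$, Hölder's inequality and Taylor's formula give
$$\int f_q\,e^{v\ell_\omega}d\gamma\le\Big(\int f_q^{1/(1-v)}d\gamma\Big)^{1-v}\le e^{vK(q)+Cv^2}.$$
This is uniform in $q$, because $\int f_q^sd\gamma\le\int f^sd\gamma$. By Chernoff's bound, $P(Z\notin\mathcal A)\le e^{-cd}$, where the probability is over both $S$ and $Z$.

Conditionally on $S$, apply (A1) with $t=0$ to compact sets exhausting $\{x:\operatorname{dist}(x,\mathcal A)\ge(1+\varepsilon/3)\sqrt d\}$. We obtain
$$P\Big(\max_w\operatorname{dist}(G'w,\mathcal A)\ge(1+\varepsilon/3)\sqrt d\Big)\le2P(Z\notin\mathcal A)+2P\big(\chi_{d-1}\ge(1+\varepsilon/3)\sqrt d\big)\le e^{-cd}.$$

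By (C.3), outside these exceptional events there is a vector $y$ with $\|y-Yb\|\le(1+\varepsilon)\sqrt{d(1-q)}$ and $\sum_j\ell_\omega(y_j)\le n(K(q)+\varepsilon)$. Lemma B.3 with $\tau=\varepsilon$ then bounds $\log L_n$ by $d\,\mathcal I+(\alpha+4)\varepsilon d$. This bound is trivial if $L_n<1$. Summing over $\omega$ and using (B.4), we conclude that
$$P_f\big(\log L_n>d\,\mathcal I+(\alpha+4)\varepsilon d\big)\to0.$$

*Lower bound.* Fix $q\in(0,1)$ and $\varepsilon>0$, and write $K'=K'(q)$. Let the axis $\theta$ be uniform, and suppose that we also observe $W=\sqrt{\lambda d}\,\theta+Z'$. Let $\Phi_j(\lambda)$ be the relative entropy of $(U_1,\dots,U_j,W)$ with respect to the law in which the $U_i$ are uniform and $W$ is standard normal, all independent. Let $\mu$ and $\Sigma$ be the posterior mean and covariance matrix of $\theta$ given these variables. By (A5),
$$\Phi_j'(\lambda)=\frac d2E\|\mu\|^2\in[0,d/2],\qquad\Phi_j\text{ is convex},\qquad\int_0^\infty E\|\Sigma\|_F^2\,d\lambda\le\frac1d.\tag{C.4}$$
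By the chain rule, $\Phi_{j+1}-\Phi_j=E\mathcal D$, where $\mathcal D$ is the relative entropy of the predictive law of $U_{j+1}$ with respect to the uniform law.

Consider any sequence of laws of $\theta$ with $d\to\infty$, $\|\Sigma\|_F\to0$ and $\|\mu\|^2\to x$. Choose a unit vector $b$ with $b^\top\mu=\|\mu\|$. Then $b^\top\theta\to\sqrt x$ in probability, so the predictive law of $\sqrt d\,b^\top U_{j+1}$ converges weakly to $f_x\,d\gamma$. Relative entropy decreases under maps and is jointly lower semicontinuous. Hence $\liminf\mathcal D\ge K(x)\ge K(q)+K'(x-q)$. By a subsequence argument there is $\delta'>0$ such that, for large $d$,
$$\mathcal D\ge K(q)+K'\cdot(\|\mu\|^2-q)-\varepsilon-C\,1\{\|\Sigma\|_F>\delta'\}.$$

Put $t=2K'/d$ and $\lambda_j=\lambda+(n-j)t$. The last inequality and the convexity of $\Phi_j$ give
$$\Phi_{j+1}(\lambda_{j+1})-\Phi_j(\lambda_j)\ge K(q)-qK'-\varepsilon-CP(\|\Sigma\|_F>\delta')-t\big(\Phi_j'(\lambda_j)-\Phi_j'(\lambda_{j+1})\big).$$
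Average over $\lambda\in[0,\varepsilon]$. By (C.4), the last two terms then become $O(1/d)$, uniformly in $j$. Summing over $j$ yields
$$E_f\log L_n=\Phi_n(0)\ge\Phi_0(nt)+n\big(K(q)-qK'-\varepsilon\big)-\frac{\varepsilon d}2-O(1).$$
The capacity bound for the Gaussian channel shows that
$$\Phi_0(\lambda)\ge\frac d2\big(\lambda-\log(1+\lambda)\big)\ge\frac d2\lambda q+d\,h(q).$$
With $\lambda=nt$, the terms containing $K'$ cancel. Thus $\liminf d^{-1}E_f\log L_n\ge\alpha K(q)+h(q)$ for every $q\in(0,1)$, which completes the proof. ∎

**Proof of Proposition 4.4.** We have $nT_{n,\beta}=\max_b\big(\sum_j(b^\top U_j)^\beta-n\psi_d(\beta)\big)^2$ and $n\psi_d(\beta)\to0$. By (B.2), (B.3) and Hölder's inequality, $\max_b\sum_j(b^\top U_j)^2\le C$ with $P_f$-probability tending to one. By Hölder's inequality and (A3), $\max_{i\ne j}|U_i^\top U_j|=o_P(1)$.

For each $b$, at most $C/\varepsilon^2$ indices satisfy $|b^\top U_j|>\varepsilon$. The corresponding vectors are almost orthogonal, so they contribute at most $1+o_P(1)$ to $\sum_j|b^\top U_j|^\beta$. The other indices contribute at most $C\varepsilon$. Hence $nT_{n,\beta}\le1+o_P(1)$ under $P_f$.

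Under $H_0$, the event $U_1^\top U_2\ge\varepsilon$ has probability at least $e^{-\varepsilon^2d}$ for small $\varepsilon$ and large $d$. Given this event, $\sum_{j\ge3}(U_1^\top U_j)^\beta\ge0$ with probability at least $1/2$. Taking $b=U_1$ shows that $P_0(nT_{n,\beta}\ge1+\varepsilon^\beta)\ge\frac12e^{-\varepsilon^2d}$. So $-\log\pi(T_{n,\beta})=o_P(d)$. ∎

**Proof of Theorem 5.1.** i) By (B.2), all matrices $YB$ have norm at most $\sqrt d\log d$, outside an event of probability smaller than any $e^{-Cd}$. By Lemma B.1, this ball can be split into $e^{o(d)}$ cells of $\Delta$-diameter at most $\sqrt d/\log d$. If a cell contains a point $a$ with $J^*(a)>\lambda d$, then the null probability that some $YB$ lies in this cell is less than $e^{-\lambda d}$. The union bound gives i).

ii) Since $g$ is Lipschitz, there is $C_0$ with $E_0L_n^2\le e^{C_0d}$ and $E_0L_n^{-1}\le e^{C_0d}$. Put $\alpha_n=e^{-(\lambda+\varepsilon)d}$ and $\beta_n=E_g(1-\varphi_n)$. The Cauchy–Schwarz inequality gives $\beta_n\ge e^{-C_0d}/4$ for large $d$.

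Fix $\tau>0$, and let $\mathcal E$ be the exceptional event of Lemma B.4 with $C=3C_0+\lambda+\varepsilon$. Then $P_0(\mathcal E)\le\alpha_n$ and $P_g(\mathcal E)\le e^{-C_0d}\le4\beta_n$. Choose $t$ such that
$$P_0(\log L_n>t)\le2\alpha_n\le P_0(\log L_n\ge t).$$
Then $\beta_n\ge e^tE_0\big[(1-\varphi_n)1\{\log L_n\ge t\}\big]\ge e^t\alpha_n$.

Suppose that the data lie outside $\mathcal E$ and that $\log L_n>t+3\tau d$. Then some $a=YB$ has $\Gamma(a)>t+2\tau d$. Any other sample outside $\mathcal E$ that has a projection within distance $\sqrt d/\log d$ of $a$ satisfies $\log L_n>t$, by Lemma B.4. Hence $e^{-J^*(a)}\le3\alpha_n<e^{-\lambda d}$, that is, $M_n^*>\lambda d$. Consequently,
$$P_g(M_n^*\le\lambda d)\le P_g(\mathcal E)+P_g(\log L_n\le t+3\tau d)\le4\beta_n+\beta_n+e^{t+3\tau d}\alpha_n\le(5+e^{3\tau d})\beta_n.$$
Since $\tau>0$ is arbitrary, the proof is complete. ∎
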